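\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\ihead}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf On thermostats with elastic walls:\\[1mm]
how close is isokinetic to Hamiltonian?}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: {\it Peripheral isokinetic thermostats of $N$ particles are proved to be equivalent, as $N\to\infty$, to infinite Hamiltonian thermostats, at all temperatures and activities. The walls may be elastic, in dimension $2$ or $3$, or repulsive, in any dimension. The trajectories differ by $O(N^{-1/2})$, and this order is optimal.}

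\medskip
\noindent{\bf Simulations often replace a heat reservoir by finitely many particles whose kinetic energy is held fixed by an artificial friction. Gallavotti argued that when such a reservoir becomes infinite every particle moves as if the friction were absent. His argument, for conical containers with elastic walls, rested on an unproved assumption about the dynamics. Gallavotti and Presutti later proved a version of the statement. They replaced the elastic walls by a repulsive potential, assumed the absence of phase transitions and, in three dimensions, took the reservoirs to be two half-spaces. Here these three restrictions are removed and the order of the error is determined. Two observations make this possible. The friction coefficient is odd in the velocities, so it is small however much the potential energy fluctuates. And nearly tangent collisions, which amplify errors without bound, are too rare to carry an error in from infinity.}

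\section{Thermostats}

The model is that of \cite{Ga09}, in the arrangement of \cite{FV63}. A test system occupies a bounded open set $\Omega_0\subset\mathbb R^d$, $d\ge2$, and $n$ thermostats occupy open sets $\Omega_1,\dots,\Omega_n$. The containers are disjoint. Let $\Lambda_L$ be the ball of radius $L$ about the origin. The thermostats are thick: for $j>0$ and $L\to\infty$,
\begin{equation}
|\Omega_j\cap\Lambda_L|\ge cL^d,\qquad
|\{q\in\Lambda_L:\operatorname{dist}(q,\partial\Omega_j)\le5\}|=o(L^d).
\label{thick}
\end{equation}

\head{Walls:} {\it For some $\kappa\ge2$, one of the following holds.

\smallskip\noindent
{\rm(E)} Elastic walls, $d\le3$. Each container $\Omega$ is the set where finitely many functions $\zeta\in C^2(\mathbb R^d)$, its faces, are positive. They satisfy $|\nabla\zeta|,|\nabla^2\zeta|\le\kappa$. In $\overline\Omega$ one has $|\nabla\zeta|=1$ where $\zeta=0$, and $|\nabla\zeta|\ge\frac12$ where $\zeta\le1/\kappa$. For distinct faces $\zeta,\eta$, and $0<s\le1\le R$,
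\begin{equation}
|\Omega\cap\Lambda_R\cap\{\zeta\le s\}|\le\kappa R^2s,\qquad
|\Omega\cap\Lambda_R\cap\{\zeta+\eta\le s\}|\le\kappa Rs^2 .
\label{vol}
\end{equation}
The walls meet $\partial\Lambda_L$ transversally for large $L$. The wall potential $\psi$ is $0$.

\smallskip\noindent
{\rm(S)} Soft walls, any $d$. There are no faces. In each container acts a $C^2$ potential $\psi\ge0$ which diverges at the boundary, vanishes at distance $\ge1$ from it, and satisfies $|\nabla\psi|+|\nabla^2\psi|\le\kappa(1+\psi)^\kappa$.}

\ihead{Remark:} The ball and truncated cones of \cite{Ga09} satisfy (E). The face of the ball is $r_0-|q|$. The faces of a cone with axis $\V k$ and half-angle $\vartheta$ are $|q|-r_0$ and $(q\cdot\V k-|q|\cos\vartheta)/\sin\vartheta$. In these formulae $|q|$ is smoothed near the origin.

\head{Phase space:} {\it A configuration $x=(q_i,v_i)_i$ is a locally finite set of particles of unit mass, labelled in each container by their initial distance from the origin. The set of particles initially in $\Lambda_R$ is $I_R$.}

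\head{Interaction:} {\it The pair potential $\varphi\ge0$ is even, of class $C^3$, not identically zero, and vanishes for $|q|\ge1$. It acts within each container and between $\Omega_0$ and each thermostat. The test particles also feel a bounded smooth Lipschitz force $\V E$, which depends on their positions and need not be conservative.}
\medskip

Fix a large integer $L$. Particles outside $\Lambda_L$ are frozen and, as in \cite{GP1}, still act on the moving ones. The moving particles are reflected elastically at $\partial\Lambda_L$. Let $N_j$, $\V X_j$, $\V V_j$ and $K_j=\frac12\V V_j^2$ be the number, positions, velocities and kinetic energy of those in $\Omega_j$. Let $U_j$ be their potential energy, including $\psi$ and the interaction with the frozen particles, and let $U_{0,j}$ be their coupling energy to the test system. For $j>0$ put
\[
\V F_j=-\partial_j(U_j+U_{0,j}),\qquad Q_j=-\V V_j\cdot\partial_jU_{0,j},\qquad
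P_j=\V V_j\cdot\V F_j=Q_j-\dot U_j .
\]
Between collisions with the walls,
\begin{equation}
\dot{\V V}_0=-\partial_0\Big(U_0+\sum_{j>0}U_{0,j}\Big)+\V E,\qquad
\dot{\V V}_j=\V F_j-\alpha_j\V V_j .
\label{eom}
\end{equation}
Three choices of the multipliers are distinguished by a label $a$:
\[
\alpha_j=0\quad(a=0),\qquad \alpha_j=\frac{P_j}{2K_j}\quad(a=1),\qquad
\alpha_j=\frac{Q_j}{2K_j}\quad(a=2).
\]
They define the {\it Hamiltonian}, the {\it isokinetic} ($K_j$ constant) and the {\it isoenergetic} ($K_j+U_j$ constant) thermostats. Thermostats with $N_j=0$ are omitted from all formulae.

\head{Initial data:} {\it The distribution $\mu_0$ is a product over the containers. In $\Omega_j$, $j>0$, it is any grand canonical Gibbs (DLR) state for $\varphi,\psi$, with arbitrary inverse temperature $\beta_j>0$ and configurational activity $z_j>0$. In $\Omega_0$ there are $N_0$ particles with density proportional to $e^{-\beta_0(K_0+U_0)}$.}
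\medskip

A random $N_0$ is covered by conditioning on it. An observation time $\Theta\ge1$ is fixed throughout. Constants $c,C>0$ may depend on the model, on $N_0$ and on $\Theta$, and may change from line to line. A bound with $C_\lambda$ holds for every $\lambda>0$.

\section{Dynamics}

A {\it bouncing path} with force $f$ is a path in the closure of a container that meets the walls at finitely many times. At each of them exactly one face vanishes and the velocity is reflected elastically. At other times $\ddot q=f$. A {\it solution} of Eq.~\eqref{eom} is a family of bouncing paths with the prescribed forces. The solution with datum $x$ is denoted $x^{L,a}(t)$, or $S_tx$ when $L,a$ are understood.

The distance from a singular collision will be measured by
\begin{equation}
g(q,v)=\min\Big\{1,\ \min_\zeta\sqrt{\zeta+(v\cdot\nabla\zeta)^2},\ \min_{\zeta\ne\eta}(\zeta+\eta)\Big\}.
\label{gauge}
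\end{equation}
It does not jump at a collision with a face $\zeta$. Indeed $(v\cdot\nabla\zeta)^2$ is unchanged, and the square root belonging to another face $\eta$ is at least $\min(1,\zeta+\eta)$. If $|v|,|f|\le M$ with $M\ge1$, then $|\frac{d^2}{dt^2}\zeta(q)|\le2\kappa M^2$ between collisions. Hence along such a path
\begin{equation}
|\dot g|\le3\kappa M^2.
\label{lip}
\end{equation}

Volumes are most conveniently measured with the probability
$\nu=\text{const}\cdot e^{-\beta_0\sum_jU_{0,j}}\mu_0$, which has the same null sets as $\mu_0$. Given the frozen particles and the $N_j$, its density is proportional to $e^{-H}$, where
\[
H=\beta_0\Big(K_0+U_0+\sum_{j>0}U_{0,j}\Big)+\sum_{j>0}\beta_j(K_j+U_j).
\]
The contraction rate $\sigma$ of $\nu$ is $\dot H$ minus the divergence of Eq.~\eqref{eom}. Since $\alpha_j$ is homogeneous of degree $-1$ in $\V V_j$, the divergence is $-\sum_j(dN_j-1)\alpha_j$. With $\hat\beta_j=(dN_j-1)/2K_j$ this gives
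\begin{equation}
\sigma=\sigma_0+\sum_{j>0}(\hat\beta_j-\beta_j)\,2K_j\alpha_j,\qquad
\sigma_0=\beta_0\V E\cdot\V V_0+\sum_{j>0}(\beta_j-\beta_0)Q_j .
\label{sigma}
\end{equation}
Finally let
\[
\eps_{L,a}=\sum_{j>0}\int_0^\Theta|\alpha_j(x^{L,a}(t))|\,dt,
\]
with the value $\infty$ if the motion is not defined up to time $\Theta$.

\head{Theorem 1:} {\it Assume {\rm(E)} or {\rm(S)}.

\noindent{\rm(1)} For $\mu_0$-almost every $x$ each velocity $v_i^{L,0}$ converges in $L^1[0,\Theta]$ as $L\to\infty$. The limit motion $x^0$ solves the infinite Hamiltonian equations. It is the only solution with datum $x$ for which $\sup_{i,\,t\le\Theta}|v_i(t)|/(1+|q_i(t)|)^{1/2}<\infty$.

\noindent{\rm(2)} For $\mu_0$-almost every $x$ there are $R_0(x),L_0(x)$ such that, for $a=1,2$, $L\ge L_0$ and $R_0\le R\le\log L$,
\begin{equation}
\max_{i\in I_R}\int_0^\Theta|v_i^{L,a}-v_i^0|\,dt\le e^{2R^{4/5}}\,(\eps_{L,a}+L^{-d}).
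\label{main}
\end{equation}

\noindent{\rm(3)} For large $L$ and $1\le s\le2\sqrt{\log L}$,
\begin{equation}
\mu_0(\eps_{L,1}>CsL^{-d/2})+\mu_0(\eps_{L,2}>Cs^2L^{-d})\le Ce^{-s^2/2}.
\label{tail}
\end{equation}}

\head{Theorem 2:} {\it Under the same assumptions, for every thermostat particle $i$,
\[
\lim_{\delta\to0}\ \limsup_{L\to\infty}\ \mu_0\Big(\sup_{t\le\Theta}|q_i^{L,1}(t)-q_i^0(t)|\le\delta L^{-d/2}\Big)=0 .
\]}

\ihead{Remarks:} (1) Write $N=L^d$, the order of the $N_j$. The integral in Eq.~\eqref{main} bounds the error in position uniformly in time. Thus the isokinetic error of a given particle is $O(N^{-1/2})$ in probability, and for thermostat particles it is not smaller. By the Borel--Cantelli lemma it is $O(\sqrt{\log N/N})$ almost surely. The corresponding upper bounds for the isoenergetic error are $O(1/N)$ and $O(\log N/N)$.

\noindent(2) Velocities are compared in $L^1$ because two nearby motions reach an elastic wall at slightly different times.

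\section{Size of the friction}

Let $T$ be the lifetime of the motion obtained by solving Eq.~\eqref{eom} and reflecting at transversal collisions with single faces. Put $\Sigma_t=\int_0^{\min(t,T)}|\sigma(S_\tau x)|\,d\tau$ and $\Sigma=\Sigma_\Theta$. The use of $\Sigma$ to transport estimates in time follows \cite{GP1}, and part (c) below is in the spirit of \cite{MPPP76}.

\head{Lemma 1:} {\it Let $A$ be an invariant set, $\Phi\ge0$ and $k>0$. Then

\noindent{\rm(a)} $\nu\big(1_A1_{\{t<T,\,\Sigma_t\le k\}}\,\Phi\circ S_t\big)\le e^k\nu(1_A\Phi)$;

\noindent{\rm(b)} $\nu(A,\ \Sigma>k)\le 2\Theta k^{-1}e^k\,\nu\big(1_A|\sigma|1_{\{|\sigma|>k/2\Theta\}}\big)$;

\noindent{\rm(c)} $T>\Theta$ almost surely on $\{\Sigma<\infty\}$.}

\ihead{Proof:} (a) Transversal reflections preserve $H$ and the Liouville volume. Changing variables by the injective map $S_t$ therefore gives
$\nu(1_A1_{\{t<T\}}e^{-\int_0^t\sigma}\,\Phi\circ S_t)\le\nu(1_A\Phi)$.

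(b) If $\Sigma>k$, then $|\sigma|1_{\{|\sigma|>k/2\Theta\}}$ has integral at least $k/2$ over the times $t<\min(T,\Theta)$ with $\Sigma_t\le k$. Apply (a) and Markov's inequality.

(c) Count $\partial\Lambda_L$ as a face in Eq.~\eqref{gauge} and take
\[
\Phi=\sum_{j>0}|\dot U_j|(1+K_j^{-1})+\sum_{i\in I_L}g(q_i,v_i)^{-1}.
\]
For given $N_j$ and frozen particles, $\Phi$ is integrable. This follows from $dN_j\ge2$, the bound on $\nabla\psi$, Eq.~\eqref{vol} and transversality. By the conditional form of (a), $\int_0^{\min(T,\Theta)}\Phi\,dt<\infty$ almost surely on $\{\Sigma<\infty\}$.

Consider such an orbit. In each container either $K_j$ is constant or $K_j+U_j$ has derivative $O(\sqrt{K_j})$, so the velocities are bounded. Finiteness of $\int\Phi$ keeps every $U_j$ bounded and, when $a\ne0$, keeps $K_j$ away from $0$ for $j>0$. Hence the forces are bounded. By Eq.~\eqref{lip} each $g(q_i,v_i)$ is Lipschitz in time, and its reciprocal is integrable, so it is bounded below. Collisions are then uniformly transversal and away from the edges. They cannot accumulate, and the motion can be continued.\eop

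\head{Lemma 2:} {\it {\rm(a)} $\nu\le C\mu_0$, and $\mu_0(B)\le C\nu(B)^{1/2}$ for every event $B$. Under $\nu$ the functions $|\sigma_0|,|Q_j|$ have all exponential moments.

\noindent{\rm(b)} For $j>0$ one has $\nu(|\V F_j|^2)\le CL^d$. Outside a set of $\nu$-probability $C_\lambda L^{-\lambda}$, both $N_j$ and $|\V F_j|^2$ lie in $[cL^d,CL^d]$, with $c,C$ independent of $\lambda$.}

\ihead{Proof:} A Gibbs point process whose conditional intensity is bounded by a fixed function is stochastically dominated by the Poisson process with that intensity \cite{GK97}. As $\varphi\ge0$, this applies to the positions in $\Omega_j$, with intensity $z_je^{-\beta_j\psi}$. Under both $\mu_0$ and $\nu$ the velocities, given the positions, are independent centered Gaussians.

(a) The number $N_*$ of thermostat particles within distance $1$ of $\Omega_0$ has all exponential moments, and $0\le\sum U_{0,j}\le CN_*$. Thus $d\nu/d\mu_0$ is bounded and $d\mu_0/d\nu\in L^2(\nu)$. Given the positions, $\sigma_0$ and $Q_j$ are centered Gaussians of variance at most $C(1+N_*)$.

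(b) Let $n_\xi$ be the number of particles of $\Omega_j$ in the unit lattice cube $\xi$. Summing over the cubes that meet $\Lambda_{L+1}$,
\[
N_j+|\V F_j|^2\le C\sum_\xi\Big(n_\xi^3+\sum_{q_i\in\xi}|\nabla\psi(q_i)|^2\Big).
\]
The right side is an increasing function of the configuration. Under the Poisson law its terms are independent, with uniformly bounded moments of each order. Its mean is $O(L^d)$ and its central moment of order $2\ell$ is $O(L^{d\ell})$. This proves the upper bounds.

By Eq.~\eqref{thick}, $\Omega_j\cap\Lambda_L$ contains $cL^d$ disjoint balls of radius $3$ at distance greater than $1$ from $\partial\Omega_j$. Choose $y$ with $\nabla\varphi(y)\ne0$. Call a ball of center $\xi$ good if it contains exactly two particles, lying in fixed small neighborhoods of $\xi$ and $\xi+y$. These particles interact only with each other and feel a force of modulus at least $c$. The partition function of the ball is at most $e^{z_j|\Lambda_3|}$. So a ball is good with conditional $\mu_0$-probability at least $c$, whatever the configuration outside it. The number of good balls dominates a binomial variable, which proves the lower bounds.\eop

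For $a=1$ the $\hat\beta_j$ are constants of motion, so the sets
\[
A_s=\{N_j\ge cL^d\text{ and }|\hat\beta_j-\beta_j|\le C_1sL^{-d/2}\text{ for all }j>0\}
\]
are invariant.

\head{Lemma 3:} {\it There are $C_1,C_2$ such that, for large $L$ and $1\le s\le2\sqrt{\log L}$:

\noindent{\rm(a)} If $a=0$, then $\nu(\Sigma>k)\le C_\lambda e^{-\lambda k}$ for $k\ge1$.

\noindent{\rm(b)} If $a=1$, then outside a set of $\nu$-probability $Ce^{-s^2}$ one has $x\in A_s$, $\Sigma\le C_2s^2$ and $\eps_{L,1}\le CsL^{-d/2}$.

\noindent{\rm(c)} If $a=2$, then outside a set of $\nu$-probability $Ce^{-s^2}$ one has $\Sigma\le s^2$ and $\eps_{L,2}\le Cs^2L^{-d}$.

\noindent{\rm(d)} For $a=0,1,2$, outside a set of $\nu$-probability $CL^{-4}$ all moving particles have speed at most $C\sqrt{\log L}$ throughout $[0,\Theta]$.}

\ihead{Proof:} Part (a) follows from Lemmas 1(b) and 2(a).

(b) Given the positions, $2\beta_jK_j$ is a $\chi^2$ variable with $dN_j$ degrees of freedom. Its Chernoff bound and Lemma 2(b) give $\nu(A_s^c)\le Ce^{-s^2}$ if $C_1$ is large. Put $Y=L^{-d/2}\sum_j|P_j|$. On $A_s$,
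\[
\sum_j|\alpha_j|\le CL^{-d/2}Y,\qquad|\sigma|\le|\sigma_0|+C_1sY .
\]
Given the positions, $P_j$ is a centered Gaussian of variance $|\V F_j|^2/\beta_j$. Lemma 2(b) therefore yields
\begin{equation}
\nu(Y^2)\le C,\qquad\nu(Y>y)\le Ce^{-cy^2}+C_\lambda L^{-\lambda}.
\label{Y}
\end{equation}
Take $k=C_2s^2$, so that $k\le4C_2\log L$. Choosing first $C_2\ge1$ and then $\lambda$ large,
\[
\nu\Big(A_s,\,|\sigma|>\frac k{2\Theta}\Big)\le\nu\Big(|\sigma_0|>\frac k{4\Theta}\Big)+\nu\Big(Y>\frac{C_2s}{4\Theta C_1}\Big)\le Ce^{-4k}.
\]
Since $\nu(1_{A_s}\sigma^2)\le Cs^2$, Schwarz's inequality and Lemma 1(b) give $\nu(A_s,\Sigma>k)\le Ce^{-k}$. On $\{\Sigma\le k\}$ the motion exists up to $\Theta$, by Lemma 1(c). For $C_3$ large, Lemma 1(a) and Eq.~\eqref{Y} give
\[
\nu\Big(\Sigma\le k,\ \int_0^\Theta Y1_{\{Y>C_3s\}}\,dt>1\Big)\le Ce^k\,\nu(Y>C_3s)^{1/2}\le Ce^{-s^2}.
\]
Outside these exceptional sets $\int_0^\Theta Y\,dt\le\Theta C_3s+1$, which proves (b).

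(c) Use the invariant set $A=\{N_j\ge cL^d\text{ for all }j>0\}$ and the function $Z=|\sigma_0|+\sum_j(\hat\beta_j+\beta_j)|Q_j|$. On $A$ one has $|\sigma|\le Z$ and $\sum|\alpha_j|\le CL^{-d}Z$. The $\chi^2$ law gives $\nu(1_A\hat\beta_j^4)\le C$ and $\nu(A,\hat\beta_j>2\beta_j)\le e^{-cL^d}$. By Lemma 2(a),
\[
\nu(1_AZ^2)\le C,\qquad\nu(A,\,Z>y)\le C_\lambda e^{-\lambda y}+Ce^{-cL^d}.
\]
Take $k=s^2$. Lemma 1(b) bounds $\nu(A,\Sigma>k)$ by $Ce^{-k}$. Lemma 1(a) bounds $\nu(A,\,\Sigma\le k,\,\int_0^\Theta Z1_{\{Z>k\}}dt>1)$ by $Ce^{-k}$. Outside these sets and $A^c$ one has $\int_0^\Theta Z\,dt\le\Theta k+1$.

(d) Let $e_i=\frac12v_i^2+\psi(q_i)$, $\bar\beta=\frac14\min_{j\ge0}\beta_j$ and $G=\sum_{i\in I_L}e^{\bar\beta e_i}$. The function $G$ does not jump at collisions. Moreover $|\dot e_i|\le C(1+\mathcal N)|v_i|+v_i^2\sum|\alpha_j|$, where $\mathcal N$ counts the particles in $\Lambda_{L+1}$.

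Apply (a), (b) or (c), with $s=2\sqrt{\log L}$. Outside probability $CL^{-4}$ one has $\Sigma\le C\log L$, and $x$ lies in an invariant set $A'$ with $\nu(1_{A'}\alpha_j^2)\le C$. By Schwarz's inequality, $\nu(1_{A'}(G+|\dot G|))\le CL^{2d}$. Now $\sup_tG\le G(x)+\int_0^\Theta|\dot G|\,dt$. Lemma 1(a) and Markov's inequality give $\sup_tG\le L^C$ outside probability $CL^{-4}$.\eop

Lemmas 3 and 2(a) prove part (3) of Theorem 1.

\section{Collisions with the walls}

The next lemma compares two paths over a short time. Its hypotheses on transversality concern only the first path.

\head{Lemma 4:} {\it There is $\Gamma\ge48\kappa$, depending only on $\kappa$, with the following property. Let $q,q'$ be bouncing paths on $[0,h]$ that start inside the same container, with forces $f,f'$. Suppose that $|v|,|f|\le M$ with $M\ge1$, that $g(q(0),v(0))\ge\Gamma M^2h$, and that
\[
D:=h^{-1}|q(0)-q'(0)|+|v(0)-v'(0)|+\int_0^h|f-f'|\,dt\le h .
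\]
Then each path has at most one collision, and $\int_0^h|v-v'|\,dt\le\Gamma hD$. If moreover $\zeta(q(h))>\Gamma hD$ for every face $\zeta$, then $|v(h)-v'(h)|\le\Gamma D$.}

\ihead{Proof:} In this proof $C$ depends only on $\kappa$. Note that $M^2h\le1$ and $|v'|\le M+D+Mh\le3M$. Until one of the paths collides, $|v-v'|\le D$ and $|q-q'|\le hD$. This settles the case without collisions.

Otherwise let the first collision occur at time $\tau$ on the face $\zeta$. Put $z=\zeta(q)$ and $z'=\zeta(q')$. Just before $\tau$,
\begin{equation}
z,z'\le\kappa hD\le\kappa h^2,\qquad|\dot z-\dot z'|\le2\kappa D,\qquad g(q,v)\ge(\Gamma-3\kappa)M^2h .
\label{attau}
\end{equation}
Every other face $\eta$ then satisfies $\eta(q(\tau))\ge(\Gamma-4\kappa)M^2h$. Both paths stay within $4Mh$ of $q(\tau)$, so neither meets $\eta$.

Likewise $w:=|\dot z(\tau-)|\ge(\Gamma-4\kappa)M^2h\ge44\kappa M^2h$. One of $\dot z(\tau-),\dot z'(\tau-)$ is nonpositive, so $\dot z(\tau-)=-w$. A collision only reverses the sign of $\dot z$ or $\dot z'$. Apart from such reversals, each of them varies by at most $\kappa D+10\kappa M^2t\le11\kappa M^2h$ in a time $t\le h$. Hence $|\dot z|$ and $|\dot z'|$ stay in $[w/2,3w/2]$ on $[\tau,h]$. Each path approaches the wall, collides at most once, and then recedes.

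Let $\tau'\ge\tau$ be the collision time of the other path, or $h$ if it does not collide. By Eq.~\eqref{attau},
\[
\tau'-\tau\le2\kappa hD/w .
\]
On $(\tau,\tau')$ one has $|v-v'|\le D+3w$. This interval thus contributes at most $ChD$ to the integral.

If both paths collide, their incoming normal speeds differ by at most $3\kappa D+10\kappa M^2(\tau'-\tau)\le CD$, because $w\ge M^2h$. The unit normals at the two collision points differ by at most $\kappa(hD+3M(\tau'-\tau))\le CD/w$, because $w\le\kappa M$ and $Mh\le1$. So the two velocity jumps differ by at most $CD$, and $|v-v'|\le CD$ after $\tau'$.

If only one path collides, then $z(h)\le\kappa hD+\frac32w(h-\tau)\le4\kappa hD$. The additional hypothesis excludes this case. It remains to take $\Gamma$ larger than the constants found.\eop

\head{Regular motions:} {\it Let $R$ be a power of $2$ and $M=R^{1/100}$. A motion $x^{L,0}$, $L\ge8R$, is regular at scale $R$ if the following hold.

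\noindent{\rm(i)} Every particle that visits $\Lambda_{4R}$ has $|v_i|,|f_i|\le M$ throughout $[0,\Theta]$. At all those times it has at most $M$ particles within distance $2$ and, in case {\rm(S)}, $|\nabla^2\psi|\le M$ on the ball of radius $1/M$ around it.

\noindent{\rm(ii)} There is a partition $0=t_0<\dots<t_m=\Theta$, with $m\le3\Theta R^{3/4}$ and steps $h_k=t_{k+1}-t_k\in[R^{-4},R^{-3/4}]$, such that for all $i\in I_{2R}$ and all faces $\zeta$ of its container
\[
g(q_i(t_k),v_i(t_k))\ge\Gamma M^2h_k\quad(k<m),\qquad\zeta(q_i(t_k))\ge R^{-7}\quad(k\le m).
\]}

The essential point is that the number of steps is much smaller than $R$.

\head{Lemma 5:} {\it Uniformly in $L\ge8R$, the motion $x^{L,0}$ is regular at scale $R$ outside a set of $\nu$-probability $CR^{-1/100}$.}

\ihead{Proof:} We may take $R$ large. By Lemma 3(a) we may restrict to $\{\Sigma\le\log M\}$, where Lemma 1(a) holds with the factor $M$.

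(i) Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on $\Lambda_{2+\sqrt d}$. With $e_i,\bar\beta$ as in Lemma 3 put
\[
G=\sum_{\xi\in\mathbb Z^d\cap\Lambda_{6R}}\Big(e^{\sum_i\chi(q_i-\xi)}+\sum_i\chi(q_i-\xi)\,e^{\bar\beta e_i}\Big).
\]
Poisson domination gives $\nu(G+|\dot G|)\le CR^d$. So $\sup_tG\le R^{d+1}$ outside probability $CM/R$. Particles in $\Lambda_{5R}$ then have $e_i\le C\log R$ and at most $C\log R$ neighbors within distance $2$. In particular a particle that visits $\Lambda_{4R}$ stays in $\Lambda_{5R}$. In case (S) the gradient bound keeps $\psi\le C\log R$ within a distance $(\log R)^{-C}$ of the particle. This proves (i).

(ii) Let $W\ge1$ be the maximum of $1/g$ over the particles in $\Lambda_{5R}$, with $W=1$ if there are none. For small $s$, the inequality $g\le s$ requires either $\zeta\le s^2$ and $|v\cdot\nabla\zeta|\le s$, or $\zeta+\eta\le s$. By Eq.~\eqref{vol},
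\begin{equation}
\nu(W>y)\le C(R^2y^{-3}+Ry^{-2}).
\label{W}
\end{equation}
Integrating this tail over $y\ge R^{2/3}$ gives $\nu(W^{3/2})\le CR$. Let $\gamma(t)\le1$ be the minimum of $g(q_i(t),v_i(t))$ over $i\in I_{2R}$. By (i), $1/\gamma\le W$. Outside probability $C/M$ we thus have
\begin{equation}
\int_0^\Theta\gamma^{-3/2}dt\le RM^2,\qquad\text{hence}\qquad\int_0^\Theta\gamma^{-1}dt\le CR^{2/3}M^{4/3}.
\label{intg}
\end{equation}
Let $\gamma_*=\min_t\gamma$. By Eq.~\eqref{lip}, $\gamma_*>0$ and $\gamma\le2\gamma_*$ on an interval of length $\gamma_*/3\kappa M^2$. So $\gamma_*^{-1/2}\le CRM^4$, and $\gamma_*\ge R^{-3}$.

Consider the grid of mesh $\Theta R^{-4}$ in $[0,\Theta]$. The probability that at some grid time a particle in $\Lambda_{5R}$ has $\zeta<R^{-7}$ is at most $CM\cdot R^4\cdot R^2\cdot R^{-7}=CM/R$. Discard this event.

Define $t_{k+1}$ as the last grid point with
\[
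t_{k+1}-t_k\le\min\{R^{-3/4},\ \gamma(t_k)/\Gamma M^2\}.
\]
The minimum exceeds twice the mesh, so every step except possibly the last is at least half of it. At most $2\Theta R^{3/4}$ of these steps have the minimum attained by the first entry. On each of the others $\gamma\le2\gamma(t_k)$, by Eq.~\eqref{lip}, so the step contributes at least $1/4\Gamma M^2$ to $\int\gamma^{-1}$. By Eq.~\eqref{intg} their number is at most $CR^{2/3}M^{10/3}=CR^{7/10}$.\eop

\section{Equivalence: isokinetic versus Hamiltonian}

The following estimate is deterministic. It adapts to elastic collisions the iteration over concentric layers that is customary in infinite dynamics \cite{La68,MPP75,CMP00}.

\head{Lemma 6:} {\it Let $R$ exceed a suitable constant and let $x(t)$ be regular at scale $R$. Let $x'(t)$ have the same datum and solve Eq.~\eqref{eom}, for some $L\in[8R,\infty]$, with arbitrary functions $\alpha_j(t)$. Suppose that
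\begin{equation}
\eps:=\sum_j\int_0^\Theta|\alpha_j|\,dt\le e^{-R^{5/6}},\qquad
|v_i'(t)|\le R^{2/3}\ \text{ whenever }q_i'(t)\in\Lambda_{3R}.
\label{hyp}
\end{equation}
Put $u(R)=\max_{i\in I_R}\int_0^\Theta|v_i-v_i'|\,dt$. Then
\begin{equation}
u(R)\le e^{R^{4/5}}\eps+e^{-R^{9/10}}\min\{1,u(2R)\}.
\label{rec}
\end{equation}
Moreover $|q_i'-q_i|\le1$ and $|v_i'|\le|v_i|+1$ on $[0,\Theta]$ for $i\in I_R$.}

\ihead{Proof:} Put $b=2M\Theta+5$, $p=\lceil20\log_2R\rceil$ and $l_*=\lfloor R/b\rfloor$. Then $mp\le CR^{3/4}\log R$, while $l_*\ge cR^{99/100}$. For $kp\le l\le l_*$ define
\[
J_l=I_{2R-lb},\qquad\omega=\min\{1,u(2R)\},\qquad B_k(l)=R^{6k}\eps+R^{-10}\omega\,2^{kp-l}.
\]
By Eq.~\eqref{hyp}, $B_k(l)\le2R^{-10}$ for $k\le m$. Write $\delta q_i,\delta v_i$ for the differences between the two motions. We prove by induction on $k$:

\smallskip
(A$_k$) $|\delta q_i(t_k)|+|\delta v_i(t_k)|\le B_k(l)$ for $i\in J_l$, $kp\le l\le l_*$;

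(B$_k$) $|q_r'(t_k)|\ge2R-kpb-M\Theta-1$ for $r\notin J_{kp}$.
\smallskip

\noindent Both hold for $k=0$. Assume them for some $k<m$, and consider the step $[t_k,t_{k+1}]$, of length $h$.

\ihead{Locality.} Let $y(l)$ be the maximum of $|\delta q_i|$ over the step and over $i\in J_l$. The speed bounds give, for $l\ge kp$,
\begin{equation}
y(l)\le2R^{-10}+2R^{2/3}h\le3R^{-1/12}.
\label{rough}
\end{equation}
Also $y(l)\le u(2R)$, so $y(l)\le\omega$.

During the step a particle $r\notin J_l$ has $|q_r'|\ge2R-lb-M\Theta-2$. This follows from Eq.~\eqref{rough} if $r\in J_{kp}$, and from (B$_k$) and Eq.~\eqref{hyp} otherwise. The same two arguments prove (B$_{k+1}$), since $pb\ge1$. A particle $i\in J_{l+1}$ has $|q_i'|\le2R-(l+1)b+M\Theta+1$. By (i), the same bounds hold for $|q_r|$ and $|q_i|$.

Hence, in both motions, $i\in J_{l+1}$ interacts only with particles of $J_l$. By Eq.~\eqref{rough} these lie within distance $2$ of $i$ in the regular motion, and $|\delta q_i|\le1/M$. All test particles belong to $J_l$. Therefore
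\[
|f_i-f_i'|\le CMy(l)+R^{2/3}\sum_j|\alpha_j| .
\]

\ihead{One step.} For $i\in J_{l+1}$ the quantity $D_i$ of Lemma 4 thus satisfies
\[
hD_i\le2B_k(l+1)+CMh^2y(l).
\]
This is at most $h^2$, because $h^2\ge R^{-8}$ and $MR^{-1/12}\to0$. By (ii) and (A$_k$) neither path is on a wall at time $t_k$. So Lemma 4 applies, and $|\delta q_i|\le2\Gamma hD_i$ on the step. Since $Mh^2\to0$,
\[
y(l+1)\le\max_{i\in J_{l+1}}2\Gamma hD_i\le4\Gamma B_k(l+1)+\tfrac14y(l).
\]
Starting from $y(kp)\le\omega$, induction on $l$ gives
\[
\max_{i\in J_l}2\Gamma hD_i\le8\Gamma R^{6k}\eps+\omega\,2^{kp-l},\qquad kp<l\le l_* .
\]
As $2^{-p}\le R^{-20}$, it follows that
\begin{equation}
2\Gamma hD_i\le R^{-4}B_{k+1}(l)<R^{-7}\qquad\text{for }i\in J_l,\ \ (k+1)p\le l\le l_* .
\label{step}
\end{equation}
By (ii), the last assertion of Lemma 4 applies. It gives $|\delta v_i(t_{k+1})|\le\Gamma D_i\le\frac12B_{k+1}(l)$. Together with $|\delta q_i|\le2\Gamma hD_i$, this proves (A$_{k+1}$).

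\ihead{Conclusion.} We have $I_R\subset J_{l_*}$. Summing the bound of Lemma 4 over the steps, by Eq.~\eqref{step},
\[
u(R)\le mR^{-4}B_m(l_*)\le R^{6m}\eps+2^{mp-l_*}\omega .
\]
This implies Eq.~\eqref{rec}. The bound on $|q_i'-q_i|$ is Eq.~\eqref{rough}. Collisions do not change speeds, so on each step $|v_i'|-|v_i|\le D_i+2Mh\le1$.\eop

\ihead{Proof of Theorem 1, parts (1) and (2):} Scales are powers of $2$. By Lemma 5, $x^{L',0}$ is regular at all scales in $[R_0,L'/8]$ with probability at least $1-CR_0^{-1/100}$. By Fatou's lemma, with at least the same probability this occurs for infinitely many $L'$. So for almost every $x$ it occurs for some $R_0(x)$, which we may enlarge, and for all $L'$ in an infinite set $\mathcal L(x)$.

By Lemma 3 and the Borel--Cantelli lemma we may also assume the following for all large $L$. The three motions $x^{L,a}$ exist on $[0,\Theta]$, their speeds are at most $C\sqrt{\log L}$, and $\eps_{L,a}\le CL^{-d/2}\sqrt{\log L}$.

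\ihead{The infinite motion.} Apply Lemma 6 to $x^{L',0}$ and $x'=x^{L,0}$, with $L\le L'\in\mathcal L$ and $L/16<R\le L/8$. It gives $u(R)\le e^{-R^{9/10}}$. Comparing two values of $L$ with the same $L'$ shows that each $v_i^{L,0}$ is Cauchy in $L^1[0,\Theta]$. Call the limit motion $x^0$.

Fix $i$ and a scale $R\ge R_0$ with $i\in I_R$, and let $L'\to\infty$ in $\mathcal L$. Positions converge uniformly. By (i) so does the force on $i$, which involves a fixed finite set of particles. By (ii) and Eq.~\eqref{lip}, $g(q_i,v_i)$ has a positive lower bound independent of $L'$. The collisions of $i$ are thus uniformly transversal, and uniformly separated from the edges, from each other and from the times $0,\Theta$.

Along a subsequence their times and velocity jumps converge. The limit path obeys Newton's equation between these times and the reflection law at them. It has no other contact with a wall, since a contact without a jump would have $g=0$. So $x^0$ is a solution. By (i), its particles have speed at most $R^{1/100}$ while in $\Lambda_{3R}$, for every scale $R\ge R_0$. It therefore lies in the class stated in (1).

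Any solution in that class satisfies Eq.~\eqref{hyp} with $\eps=0$ for all large $R$. Letting $L'\to\infty$ and then $R\to\infty$ in Eq.~\eqref{rec} shows that it equals $x^0$.

\ihead{The rate.} Let $x'=x^{L,a}$ with $a=1$ or $2$. Let $R_*$ be the power of $2$ with $(\log L)^{8/7}\le R_*<2(\log L)^{8/7}$. Compare $x'$ with $x^{L',0}$, where $8R_*\le L'\in\mathcal L$. For large $L$, Eq.~\eqref{hyp} holds at scale $R_*$, because $R_*^{5/6}=o(\log L)$ and $\sqrt{\log L}=o(R_*^{2/3})$.

It then holds at every scale $R\in[R_0,R_*/4]$. Indeed, a particle with $q_i'(t)\in\Lambda_{3R}$ belongs to $I_{R_*}$. By the last assertion of Lemma 6 at scale $R_*$, it has $q_i(t)\in\Lambda_{4R}$ and $|v_i'(t)|\le R^{1/100}+1$.

So Eq.~\eqref{rec} holds at all these scales. Put $\bar\eps=\eps_{L,a}+L^{-d}$. We claim that
\[
u(R)\le2e^{R^{4/5}}\bar\eps .
\]
At $R=R_*/4$ this is true because $e^{-R^{9/10}}\le L^{-d}$ there. It passes from $2R$ to $R$ because $2e^{(2R)^{4/5}-R^{9/10}}\le1$ for $R\ge R_0$. Now let $L'\to\infty$. Rounding an arbitrary $R\le\log L$ up to a power of $2$ gives Eq.~\eqref{main}.\eop

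\ihead{Remark:} The proof also shows the following, for a fixed scale $R\ge R_0$ and large $L$. In both $x^{L,a}$ and $x^0$ the speeds inside $\Lambda_{3R}$ are at most $R^{2/3}$. In particular only particles of $I_R$ visit $\Lambda_{R/2}$.

\section{The rate is optimal}

This section proves Theorem 2. We may work with $\nu$ instead of $\mu_0$. Let particle $i$ belong to thermostat $j$, and put
\[
a_L(t)=L^{d/2}\alpha_j(x^{L,1}(t))=\frac{L^d}{2K_j}\,L^{-d/2}P_j(t).
\]
By Lemma 2(b), with probability tending to $1$ both $K_j/L^d$ and $|\V F_j|^2/L^d$ lie initially between two positive constants. Since $P_j(0)$ is conditionally Gaussian, $a_L(0)$ and $1/a_L(0)$ are bounded in probability as $L\to\infty$.

\ihead{The friction persists for a short time.} We claim that, for each $\theta>0$,
\begin{equation}
\lim_{t\to0}\ \limsup_{L\to\infty}\ \nu\Big(\frac1t\int_0^t|a_L(\tau)-a_L(0)|\,d\tau>\theta\Big)=0 .
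\label{equi}
\end{equation}
Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\nabla\chi|\le C$. Let it vanish within distance $2$ of the boundary of $\Omega_j\cap\Lambda_L$ and equal $1$ at distance greater than $4$. Let $\V G$ have components $\chi(q_r)(\V F_j)_r$, and put $P'=\V V_j\cdot\V G$. The field $\V G$ depends only on $\V X_j$, and $P'$ does not jump at collisions. By Eq.~\eqref{thick} and Poisson domination,
\begin{equation}
\nu\big((P_j-P')^2\big)=\beta_j^{-1}\nu(|\V F_j-\V G|^2)=o(L^d).
\label{layer}
\end{equation}
The equations of motion give
\[
\dot P'=\big[\beta_j^{-1}\operatorname{div}\V G-\V G\cdot\partial U_j\big]
+\big[\V V_j\cdot(\partial\V G)\V V_j-\beta_j^{-1}\operatorname{div}\V G\big]-\alpha_jP' .
\]
Given the positions, the second bracket is a centered Gaussian quadratic form. Its variance is at most $2\beta_j^{-2}\|\partial\V G\|_{\rm HS}^2$. For the first bracket, integrate by parts twice against $e^{-\beta_jU_j}d\V X_j$. The cutoff removes the boundary terms, and one finds
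\[
\mu_0\big((\operatorname{div}\V G-\beta_j\V G\cdot\partial U_j)^2\big)
=\mu_0\big(\operatorname{tr}[(\partial\V G)^2]+\beta_j\V G\cdot(\partial^2U_j)\V G\big).
\]
Both the last integrand and $\|\partial\V G\|^2_{\rm HS}$ are at most $C\sum_\xi n_\xi^4$, whose mean is $O(L^d)$. So both brackets have $L^2(\nu)$ norm $O(L^{d/2})$.

On $A_s$ one has $|\alpha_jP'|\le CL^{-d}|P_j||P'|$, and the right side has bounded mean. Hence $\nu(1_{A_s}|\dot P'|)\le CL^{d/2}$. For fixed $s$, Lemma 1(a) and Eq.~\eqref{layer} now give, uniformly in $\tau\le\Theta$,
\[
\nu\big(1_{A_s}1_{\{\Sigma\le C_2s^2\}}\,L^{-d/2}|P_j(\tau)-P_j(0)|\big)\le e^{C_2s^2}(C\tau+o(1)).
\]
The factor $L^d/2K_j$ is constant in time and bounded on $A_s$. By Lemma 3(b), the left side of Eq.~\eqref{equi} is at most $Ce^{-s^2}$ for every $s$. This proves the claim.

\ihead{The particle feels it.} Fix a typical $x$ and a large scale $R\ge R_0(x)$ with $i\in I_{R/8}$. Below, $C_x$ depends on $x$ but not on $L$ or $t$. There is $t_0(x)>0$ such that no particle of $I_R$ touches a wall during $[0,t_0]$ in $x^0$. By Theorem 1 the same holds in $x^{L,1}$ for large $L$.

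Put $\bar\eps=\eps_{L,1}+L^{-d}$. By Eq.~\eqref{main} and the remark closing Sec.~V, the positional forces on $r\in I_{R/4}$ differ in the two motions by at most $C_x\bar\eps$. Hence $|\delta v_r(t)|\le C_x\bar\eps$ and $|\delta q_r(t)|\le C_xt\bar\eps$ for $t\le t_0$. The neighbors of $i$ lie in $I_{R/4}$, so the positional forces on $i$ differ by at most $C_xt\bar\eps$. Also $|v_i^{L,1}(t)-v_i(0)|\le C_x(t+\bar\eps)$. Integrating the equation of particle $i$ twice,
\begin{multline*}
\Big|\frac{2L^{d/2}}{t^2}\big(q_i^{L,1}(t)-q_i^0(t)\big)+a_L(0)\,v_i(0)\Big|\\
\le C_x\Big(tL^{d/2}\bar\eps+(t+\bar\eps)|a_L(0)|+\frac1t\int_0^t|a_L(\tau)-a_L(0)|\,d\tau\Big).
\end{multline*}
By Eqs.~\eqref{tail} and \eqref{equi}, the right side tends to $0$ in probability when first $L\to\infty$ and then $t\to0$.

Since $v_i(0)\ne0$ almost surely, for every $\rho>0$ there is $\theta>0$ such that $|a_L(0)v_i(0)|\ge2\theta$ with probability at least $1-\rho$ for large $L$. For a small fixed $t$ it follows that
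$|q_i^{L,1}(t)-q_i^0(t)|\ge\frac12\theta t^2L^{-d/2}$
with probability at least $1-2\rho$ for large $L$. This is Theorem 2.\eop

\section{Entropy production}

The isokinetic motion contracts the Liouville volume at the rate
\[
\sum_{j>0}(dN_j-1)\alpha_j=\sum_{j>0}\hat\beta_jQ_j-\frac d{dt}\sum_{j>0}\hat\beta_jU_j .
\]
In \cite{WSE04,Ga09} this rate is identified, up to a time derivative, with the entropy production $\sum_j\beta_jQ_j$ of Hamiltonian thermostats. The identification holds with the same accuracy as that of the trajectories.

\head{Corollary:} {\it The quantity
\[
L^{d/2}\int_0^\Theta\Big|\sum_{j>0}\hat\beta_jQ_j(x^{L,1}(t))-\sum_{j>0}\beta_jQ_j(x^0(t))\Big|\,dt
\]
is bounded in probability as $L\to\infty$, and is almost surely $O(\sqrt{\log L})$.}

\ihead{Proof:} The heat $Q_j$ is linear in the velocities, with coefficients that are bounded Lipschitz functions of the positions. By the remark closing Sec.~V, only the particles of a fixed $I_R$ contribute. So Eq.~\eqref{main} gives $\int_0^\Theta|Q_j(x^{L,1})-Q_j(x^0)|\,dt\le C_x(\eps_{L,1}+L^{-d})$. Lemma 3(b) bounds both $\eps_{L,1}$ and $|\hat\beta_j-\beta_j|$ by $CsL^{-d/2}$, outside probability $Ce^{-s^2}$.\eop

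\section{Comparison with \cite{Ga09,GP1,GP2} \& Comments}

\noindent(1) In \cite{Ga09} equivalence is deduced, away from phase transitions, from a ``local dynamics'' assumption. That assumption postulates bounds on collisions and local energies, existence and uniqueness of the limit motions, and constancy of the potential energy density. Theorem 1 reaches the conclusion, in the original geometry, without it. We do not prove every clause of the assumption. Constancy of the intensive observables, studied in \cite{GP3}, is not needed.

\smallskip\noindent(2) The closest rigorous results known to us are \cite{GP1}, for isoenergetic thermostats, and \cite{GP2}, for isokinetic ones; see also the review \cite[Sec.~2.5]{Ga25}. They concern soft container walls and $d\le3$, with two half-spaces as the only geometry in $d=3$. Theorem 1 covers elastic walls with curvature and edges, and soft walls in every dimension.

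\smallskip\noindent(3) The error bound stated in \cite[Theorem 1]{GP2} is $\exp(-c(\log\log L)^\gamma)$, with $\gamma<1$, along $L=2^k$. Here the error is of order $L^{-d/2}$ along all integers, with a matching lower bound. The ensembles differ: \cite{GP2} fixes $N_j$ and $K_j$, whereas we use the grand canonical data of \cite{Ga09,GP1}. The fluctuation of $K_j$ produces the term $(\hat\beta_j-\beta_j)P_j$ in Eq.~\eqref{sigma}. It is a product of factors of order $N^{-1/2}$ and $N^{1/2}$, so it does not vanish in the limit and has to be kept in Lemma 3.

\smallskip\noindent(4) In \cite{Ga09,GP2} the integral of $\alpha_j$ is estimated through the increment of $U_j$. For this \cite{GP2} assumes a large deviation property of $U_j$, which is known to hold in the cluster expansion region. We estimate $\alpha_j$ itself, and need no information on the fluctuations of $U_j$. That Gaussian multipliers fluctuate on the scale $N^{-1/2}$ is familiar in the physics literature \cite{EM90,vZ99}, and equivalence of averages for bulk thermostats is discussed in \cite{ES93,Ru00}.

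\smallskip\noindent(5) Some control of tangent collisions is unavoidable, since with elastic walls uniqueness can fail even for finitely many particles \cite{KMY20}. The square root in Eq.~\eqref{gauge} is analogous to the kinetic distance of kinetic theory \cite{Gu10}. The restriction $d\le3$ enters only through Eq.~\eqref{vol}. A wall area of order $R^{d-1}$ in Eq.~\eqref{W} would lead to about $R^{(d-1)/3}$ time steps, and Lemma 6 needs far fewer than $R$.

\smallskip\noindent(6) Elastic walls in $d\ge4$, singular or attractive pair potentials, and times growing with $N$ are not treated. In particular nothing is claimed about the equivalence of stationary states.

\end{document}
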